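\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}

\title{Dirichlet heat kernel and Martin boundary for non-symmetric stable-like operators with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a non-symmetric stable-like operator of order $\alpha\in(0,2)$ in non-divergence form, with H\"older coefficients. The critical operator $\Delta^{1/2}+b\cdot\nabla$ is included. We prove sharp two-sided estimates of the Dirichlet heat kernel and the Green function of $L$ on bounded $\mathcal C^{1,\beta}$ open sets, and we identify the Martin boundary. The rate of boundary decay is given by an integral of Spitzer type. In particular, the Green functions of $\Delta^{1/2}+b\cdot\nabla$ and $\Delta^{1/2}$ are comparable if and only if $b$ is tangent to the boundary.
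\end{abstract}

\section{Introduction and Preliminaries}

The non-local counterparts of elliptic operators in non-divergence form are the operators
\begin{equation}\label{eq:L}
Lf(x)=\int_{\RR^d}\big(f(x+z)-f(x)-z^{(\alpha)}\cdot\nabla f(x)\big)\frac{\kappa(x,z)}{|z|^{d+\alpha}}\,dz+b(x)\cdot\nabla f(x),
\end{equation}
where $d\ge2$, $\alpha\in(0,2)$ and $z^{(\alpha)}=({\bf 1}_{\alpha>1}+{\bf 1}_{\alpha=1}{\bf 1}_{|z|\le1})z$. They include the generators of stochastic equations with multiplicative stable noise and the critical drift-diffusion operator $\Delta^{1/2}+b\cdot\nabla$. For H\"older coefficients, sharp estimates of their heat kernels on $\RR^d$ were found in \cite{XZ,CZ1,CZ2,Jin,KnKu}. As far as we know, the corresponding problem with a Dirichlet condition has remained open, even for a ball.

This paper has three aims:

\medskip
(i) to find sharp estimates of the Dirichlet heat kernel and of the Green function of $L$;

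(ii) to decide when the Green functions of $\Delta^{1/2}+b\cdot\nabla$ and $\Delta^{1/2}$ are comparable, a question raised by Bogdan and Jakubowski \cite[Section 1]{BJ};

(iii) to describe the non-negative singular $L$-harmonic functions.
\medskip

For symmetric processes, problem (i) has a long history. It was solved for $\Delta^{\alpha/2}$ on $\mathcal C^{1,1}$ sets in \cite{CKS1}, and a factorization through survival probabilities was found in \cite{BGR1}. Symmetric operators in divergence form were treated in \cite{KK,KW,CS}. For boundary regularity in the case of even, translation invariant kernels, see \cite{RW,GR}.

Two non-symmetric cases are understood. The first is $\Delta^{\alpha/2}+b\cdot\nabla$ with $\alpha>1$ \cite{BJ,CKS2}, where the drift is of lower order and does not change the estimates. The second is that of strictly stable L\'evy processes. Their boundary exponent depends on the normal direction \cite{FR,Ju,DRSV}, and their Dirichlet heat kernels were estimated by Le\.zaj \cite{Le} and by Cho and Song \cite{CS}. The paper \cite{CS} is the closest to ours. It contains a general factorization theorem, extending \cite{CKSV}, and explicit estimates for stable L\'evy processes under a Dini-type condition on the boundary. In the L\'evy case the adjoint operator belongs to the same class, so barriers can be used in both variables. The adjoint of (\ref{eq:L}), in contrast, need not map smooth functions to functions.

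We get around this with an idea of Graczyk, Jakubowski and Luks \cite{GJL}. They studied $\Delta^{\alpha/2}+b\cdot\nabla$ with $\alpha>1$, whose Green function is also not harmonic in the second variable. They read off its boundary behaviour from a perturbation formula in which all derivatives fall on a model kernel, and they wrote harmonic functions as model functions times a factor close to one. For (\ref{eq:L}) the perturbation has full order, and no single model can serve for the whole boundary. We therefore attach a model to each boundary point and apply the perturbation formula on one time scale at a time. Each scale contributes a factor $1+O(t^\eps)$, and the product of these factors converges.

The outcome (Theorem \ref{th:main}) can be written with the free heat kernel $p$ alone:
$$
p_D(t,x,y)\approx p(t,x,y)\exp\Big(-\int_0^t\!\!\int_{D^c}\big[p(s,x,z)+p(s,z,y)\big]\,dz\,\frac{ds}{s}\Big),\qquad t\le T.
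$$
We require no symmetry, homogeneity or continuity of $\kappa(x,z)$ in $z$.

\medskip
We now fix the setting. Let $0<\beta<\alpha\wedge1$. The Borel function $\kappa$ satisfies
$$
\kappa_0^{-1}\le\kappa(x,z)\le\kappa_0,\qquad|\kappa(x,z)-\kappa(y,z)|\le\kappa_0|x-y|^\beta .
$$
If $\alpha=1$, we also require $\int_{|z|\le r}z\kappa(x,z)dz=0$ for all $x$ and $r$. We assume one of the following:

\smallskip
(a) $\alpha\in(0,2)$ and $b=0$;

(b) $\alpha\in(1,2)$ and $b$ is bounded and Borel;

(c) $\alpha=1$, $\kappa$ does not depend on $z$, and $b$ is bounded and $\beta$-H\"older.
\smallskip

\noindent The set $D$ is bounded, open and of class $\mathcal C^{1,\beta}$. The letters $c,C,\eps$ denote positive constants which depend on $L$ and $D$ and may change from line to line. We write $f\approx g$ if $cg\le f\le Cg$. Put
$$
q(t,x)=t\,(t^{1/\alpha}+|x|)^{-d-\alpha}.
$$
We rely on two known results. For the first, see \cite[Theorems 1.1 and 1.5]{CZ2} and \cite{Jin} in cases (a), (b), and \cite{KnKu,XZ} in case (c).

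\medskip\noindent
{\bf Free heat kernel estimates.} {\it There is a conservative Feller process $X$, with semigroup $P_t$ and a jointly continuous transition density $p$, such that for every $T>0$
\begin{equation}\label{eq:free}
p(t,x,y)\approx q(t,x-y),\qquad 0<t\le T,\quad x,y\in\RR^d,
\end{equation}
and $P_tf-f=\int_0^tP_sLf\,ds$ for $f\in C^2_\infty(\RR^d)$.}
\medskip

Here $C^2_\infty$ consists of the $C^2$ functions which vanish at infinity together with their first and second derivatives. For $a\in\RR^d$ let $L^a$ be the operator (\ref{eq:L}) with the constant coefficients $\kappa(a,z)$ and ${\bf 1}_{\alpha=1}b(a)$. It generates a L\'evy process $Z^a$ starting at $0$. We denote the density of $Z^a_t$ by $p^a_t$ and put $p^a(t,x,y)=p^a_t(y-x)$.

\medskip\noindent
{\bf Estimates for frozen coefficients.} {\it Uniformly in $t>0$ and in all space variables,
\begin{gather}
p^a_t\approx q(t,\cdot),\qquad|\nabla p^a_t|\le Ct^{-1/\alpha}q(t,\cdot),\qquad|p^a_t-p^{a'}_t|\le C|a-a'|^\beta q(t,\cdot),\label{eq:fr1}\\
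|(L-L^y)p^y(t,\cdot,y)(z)|\le C\big(|z-y|^\beta t^{-1}+{\bf 1}_{\alpha>1}t^{-1/\alpha}\big)q(t,z-y).\label{eq:fr2}
\end{gather}}
In cases (a), (b) these follow from \cite[Theorem 2.1 and Lemmas 2.4--2.6]{CZ2}. In case (c), $p^a_t$ is a shifted Cauchy density and they follow by differentiation.

Let $\delta(x)=\dist(x,D^c)$, and let $n(Q)$ be the inner unit normal at $Q\in\partial D$. For $x\in D$ we make a Borel choice of a nearest point $Q_x\in\partial D$, so that $x=Q_x+\delta(x)n(Q_x)$. Besides the H\"older continuity of $n$, we use two standard properties of $D$, with constants $\Lambda,A\ge2$.

\smallskip
(D1) Let $Q\in\partial D$ and $z\in\RR^d$. If $n(Q)\cdot z>\Lambda|z|^{1+\beta}$, then $Q+z\in D$. If $n(Q)\cdot z<-\Lambda|z|^{1+\beta}$, then $Q+z\notin D$.

(D2) For $x\in D$ and $0<r\le1/A$, the set $D\cap B(x,Ar)\setminus B(x,2r)$ contains a ball $B(w,2r)$.
\smallskip

The boundary decay is governed by the function
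$$
\rho_Q(s)=\PP\big(n(Q)\cdot Z^Q_s<0\big),\qquad Q\in\partial D,\ s>0.
$$
By (\ref{eq:fr1}) there is $\theta>0$ such that $\theta\le\rho_Q(s)\le1-\theta$. We define
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(t,x)&=\exp\Big(-\int_{t\wedge\delta(x)^\alpha}^t\rho_{Q_x}(s)\frac{ds}s\Big),\\
\hat\Phi(t,x)&=\exp\Big(-\int_{t\wedge\delta(x)^\alpha}^t\big(1-\rho_{Q_x}(s)\big)\frac{ds}s\Big),
\end{split}
\end{equation}
and $\phi=\Phi(1,\cdot)$, $\hat\phi=\hat\Phi(1,\cdot)$. Both $\Phi$ and $\hat\Phi$ satisfy
\begin{equation}\label{eq:Phiscale}
\Phi(t,x)\le\Phi(s,x)\le(t/s)^{1-\theta}\Phi(t,x),\qquad s\le t.
\end{equation}

In Section \ref{sec:prep} we prove the perturbation formula on $\RR^d$, construct a dual process, and reduce the problem to survival probabilities. Section \ref{sec:main} contains the key step (Lemma \ref{lem:step}) and the solutions of (i) and (ii), in Theorems \ref{th:main} and \ref{th:green} and Corollary \ref{cor:crit}. Problem (iii) is treated in Section \ref{sec:martin}.

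\section{Preparatory results}\label{sec:prep}

The results of this section allow us to treat the two space variables of the heat kernel by one argument.

\subsection{Perturbation formula and the dual process}

\begin{lem}\label{lem:pert}
({\bf Perturbation formula for the free heat kernel}) For $t\le1$,
\begin{equation}\label{eq:pert}
p(t,x,y)=p^y(t,x,y)+\int_0^t\!\!\int p(s,x,z)\,(L-L^y)p^y(t-s,\cdot,y)(z)\,dz\,ds.
\end{equation}
Moreover, there is $\gamma>0$ such that for $t\le1$ and $x,a\in\RR^d$,
\begin{equation}\label{eq:L1}
\int|p-p^a|(t,x,y)\,dy+\int|p-p^a|(t,y,x)\,dy\le C(t^{1/\alpha}+|x-a|)^\gamma.
\end{equation}
\end{lem}

\begin{proof}
By Fourier inversion, $u\mapsto p^y(u,\cdot,y)$ is a $C^1$ map from $(0,\infty)$ to $C^2_\infty$, with derivative $L^yp^y(u,\cdot,y)$. Hence $F(s)=P_s[p^y(t-s,\cdot,y)](x)$ is locally Lipschitz on $[0,t)$, and $F'(s)$ equals the inner integral in (\ref{eq:pert}) for a.e.\ $s$. Also $F(0)=p^y(t,x,y)$ and $F(t-)=p(t,x,y)$.

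At time $u\le1$, the right side of (\ref{eq:fr2}), as a function of $z$, has supremum at most $Cu^{\eps-1-d/\alpha}$ and integral at most $Cu^{\eps-1}$. For $s<t/2$ we use the first bound. For $s\ge t/2$ we use the second, together with $p(s,x,z)\le Ct^{-d/\alpha}$. Thus the double integral converges absolutely and is at most $Ct^{\eps-d/\alpha}$ in absolute value. This proves (\ref{eq:pert}).

By (\ref{eq:fr1}), $|p-p^a|(t,x,y)$ is now bounded both by $C(t^\eps+|y-a|^\beta)t^{-d/\alpha}$ and by $Cq(t,x-y)$. So for $\eta\in(0,1)$ it is at most
$$
C(t^\eps+|y-a|^\beta)^\eta\,t^{-d/\alpha}\big(1+t^{-1/\alpha}|x-y|\big)^{-(d+\alpha)(1-\eta)}.
$$
Choose $\eta$ with $(d+\alpha)(1-\eta)>d+\beta\eta$ and integrate in either variable. This gives (\ref{eq:L1}) for $|x-a|\le1$. The remaining case is trivial, since the left side of (\ref{eq:L1}) is bounded.
\end{proof}

Let $Y$ be a Feller process on $\RR^d$ with lifetime $\zeta\le\infty$ and a jointly continuous transition density $k$. We call $Y$ {\it admissible, with sign $\pm$}, if for some $\gamma>0$ and all $t\le1$ and $x,y,a\in\RR^d$,
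\begin{gather}
k(t,x,y)\approx q(t,x-y),\label{eq:Y1}\\
\int\big|k(t,x,z)-p^a_t(\pm(z-x))\big|\,dz\le C(t^{1/\alpha}+|x-a|)^\gamma.\label{eq:Y2}
\end{gather}
Thus $X$ is admissible with sign $+$.

Functions vanish at the cemetery point. For an open set $U$ we put $\tau_U=\inf\{t\ge0:Y_t\notin U\}$ and
\begin{equation}\label{eq:hunt}
k_U(t,x,y)=k(t,x,y)-\EE_x[k(t-\tau_U,Y_{\tau_U},y);\tau_U<t],\qquad x,y\in U,
\end{equation}
with $k_U=0$ elsewhere. This is the transition density of the killed process. It is jointly continuous on $(0,\infty)\times U\times U$ and satisfies the Chapman--Kolmogorov equation. The standard proof uses only (\ref{eq:Y1}) and the continuity of $k$; see \cite[Theorem 3.4]{CKS2}. In particular, bounds on $k_U$ which the strong Markov property gives for a.e.\ $y$ extend to all $y$. For $Y=X$ we write $p_U$ instead of $k_U$, and $G_U=\int_0^\infty p_U\,dt$.

As in \cite{CKS2}, we obtain a dual process by changing the reference measure.

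\begin{lem}\label{lem:dual}
There is an admissible process $\hat X$ with sign $-$ whose killed density satisfies $\hat k_D(t,y,x)\approx p_D(t,x,y)$ for $t\le1$ and $x,y\in D$.
\end{lem}

\begin{proof}
Let $m_t(y)=\int p(t,x,y)dx$. Then $m_t\approx1$ for $t\le1$, and $m_t\le Ce^{Ct}$ by the semigroup property. For a large fixed $\lambda$, the function $\xi=\int_0^\infty e^{-\lambda s}m_s\,ds$ satisfies $\xi\approx1$ and
\begin{equation}\label{eq:xi}
0\le\xi(y)-e^{-\lambda t}\int\xi(x)p(t,x,y)\,dx=\int_0^te^{-\lambda s}m_s(y)\,ds\le Ct.
\end{equation}
If $r=|y-y'|\le1$ and $t\le1$, then (\ref{eq:xi}), (\ref{eq:L1}) with $a=y$, and (\ref{eq:fr1}) give
$$
|\xi(y)-\xi(y')|\le C\big(t+(t^{1/\alpha}+r)^\gamma+rt^{-1/\alpha}\big).
$$
Taking $t=r^{\alpha/2}$, we see that $\xi$ is H\"older continuous. Put
$$
\hat k(t,y,x)=e^{-\lambda t}\xi(x)p(t,x,y)/\xi(y).
$$
By (\ref{eq:xi}) this is a continuous sub-Markov transition density whose mass tends to $1$ as $t\to0$. It satisfies (\ref{eq:Y1}), so it defines a Feller process $\hat X$. Condition (\ref{eq:Y2}), with a smaller $\gamma$, follows from (\ref{eq:L1}) and the H\"older continuity of $\xi$.

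Let $K\subset D$ be compact, and let $F_n$ be the event that the path lies in $K$ at the times $jt2^{-n}$, $0\le j\le2^n$. For bounded $f,g\ge0$ the definition of $\hat k$ gives
$$
e^{-\lambda t}\int\xi(x)f(x)\EE_x[g(X_t);F_n]\,dx=\int\xi(y)g(y)\EE_y[f(\hat X_t);F_n]\,dy.
$$
Let $n\to\infty$ and then let $K$ exhaust $D$. By right-continuity and quasi-left-continuity, the identity holds with $\{\tau_D>t\}$ in place of $F_n$. Hence $\hat k_D(t,y,x)=e^{-\lambda t}\xi(x)p_D(t,x,y)/\xi(y)$.
\end{proof}

\subsection{Exit estimates}

The next facts are standard. We include proofs to show that they need no information about the generator.

\begin{lem}\label{lem:exit}
Assume (\ref{eq:Y1}).

(i) For $t\le1$ and $r>0$,
$$
\PP_x\big(|Y_s-x|\ge r\mbox{ for some }s\le t,\ s<\zeta\big)\le Ctr^{-\alpha}.
$$

(ii) If $U$ is bounded and open, $x\in U$, and $f\ge0$ vanishes outside $(0,\infty)\times(\overline U)^c$, then
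$$
\EE_xf(\tau_U,Y_{\tau_U})\approx\EE_x\int_0^{\tau_U}\!\!\int f(s,w)|w-Y_s|^{-d-\alpha}\,dw\,ds.
$$

(iii) If $t,\eta\in(0,1]$ and $B(x,\eta t^{1/\alpha})\cup B(y,\eta t^{1/\alpha})\subset U$, then $k_U(t,x,y)\ge c_\eta\,q(t,x-y)$.

\noindent The constants do not depend on $U$.
\end{lem}

\begin{proof}
(i) We may assume $t\le r^\alpha$. Then $\PP_z(Y_u\in B(z,r/2))\ge c$ for all $z$ and $u\le t$. By the strong Markov property, the probability in question is at most $C\PP_x(|Y_t-x|\ge r/2,\,t<\zeta)\le Ctr^{-\alpha}$.

(ii) It suffices to consider continuous $f$ with compact support in $(0,\infty)\times(\overline U)^c$. For $T_n=\lceil n\tau_U\rceil/n$ we have
$$
\EE_xf(T_n,Y_{T_n})=\sum_{j\ge0}\EE_x\Big[\int k(\tfrac1n,Y_{j/n},w)f(\tfrac{j+1}n,w)\,dw;\ \tau_U>\tfrac jn\Big].
$$
Insert (\ref{eq:Y1}) and let $n\to\infty$. The left side converges by right-continuity, and on the right we obtain Riemann sums.

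(iii) Let $r=\eta t^{1/\alpha}$. For a small fixed $\eps$, $z,w\in B(y,\eps r)$ and $s\le(\eps r)^\alpha$, formula (\ref{eq:hunt}) gives
$$
k_{B(y,r)}(s,z,w)\ge cs(3\eps r)^{-d-\alpha}-Cs(r/2)^{-d-\alpha}\ge sr^{-d-\alpha}.
$$
The Chapman--Kolmogorov equation with $\lceil(\eps\eta)^{-\alpha}\rceil$ equal steps then yields
\begin{equation}\label{eq:near}
k_{B(y,r)}(u,z,w)\ge c_\eta t^{-d/\alpha},\qquad z,w\in B(y,\eps r),\quad t/2\le u\le t.
\end{equation}
This settles the case $|x-y|<\eps r$. Otherwise let $V=B(x,\eps r/4)$. Estimate (\ref{eq:near}), applied to this ball, shows that $\PP_x(\tau_V>t)\ge c_\eta$. By (ii),
$$
\PP_x\big(\tau_V\le t/2,\ Y_{\tau_V}\in B(y,\eps r/4)\big)\ge c_\eta t^{1+d/\alpha}|x-y|^{-d-\alpha}.
$$
We conclude by the strong Markov property and (\ref{eq:near}).
\end{proof}

\subsection{Reduction to survival probabilities}

Factorizations like Proposition \ref{pr:fact} below are known in great generality \cite{BGR1,CKSV,CS}. We give a short direct proof of the version we need. Put $S(t,x)=\PP_x(\tau_D>t)$.

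\begin{lem}\label{lem:surv}
Assume (\ref{eq:Y1}). There are $t_0,\omega\in(0,1)$ such that for $s\le t\le t_0$ and $x,y\in D$,
\begin{align}
S(s,x)&\le C(t/s)^{1-\omega}S(t,x),\label{eq:Sa}\\
k_D(t,x,y)&\le CS(t,x)q(t,x-y),\label{eq:Sb}\\
k_D(t,x,y)&\ge cS(t,x)q(t,x-y)\qquad\mbox{if }\delta(y)>t^{1/\alpha}.\label{eq:Sc}
\end{align}
\end{lem}

\begin{proof}
Fix $x$. Write $S(t)=S(t,x)$, $U_r=D\cap B(x,r)$ and $e(r)=\EE_x\tau_{U_r}$.

1. {\it Growth of $e$.} Let $r\le1/A$ and take $B(w,2r)$ from (D2). By Lemma \ref{lem:exit}(ii), the process leaves $U_r$ by a jump into $B(w,r)$ with probability at least $cr^{-\alpha}e(r)$. By Lemma \ref{lem:exit}(iii), it then stays in $B(w,2r)$ for time $r^\alpha$ with probability at least $c$. Hence $S(r^\alpha)\ge cr^{-\alpha}e(r)$ and $e(Ar)\ge(1+c)e(r)$. Iterating the second inequality, we find $\omega\in(0,1)$ such that
\begin{equation}\label{eq:e}
R^\alpha S(R^\alpha)\ge c\,e(R)\ge c(R/r)^{\alpha\omega}e(r),\qquad r\le R\le1/A.
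\end{equation}

2. {\it Displacement before exit.} Let $\sigma_R=\tau_{B(x,R)}$ and $s_j=2^{-j}t$. Suppose that $\sigma_R\le t$ and $\sigma_R<\tau_D$. Since $\sum_{j\ge1}(2j^2)^{-1}<1$, there is $j\ge1$ such that $\tau_D>s_j$ and the path moves by at least $R/(2j^2)$ from $Y_{s_j}$ during $[s_j,2s_j]$. By Lemma \ref{lem:exit}(i),
\begin{equation}\label{eq:disp}
\PP_x(\sigma_R\le t,\ \sigma_R<\tau_D)\le CR^{-\alpha}\sum_{j\ge1}j^{2\alpha}s_jS(s_j).
\end{equation}

3. {\it Proof of (\ref{eq:Sa}).} Let $u$ maximize $u^{1-\omega}S(u)$ over $\{s_j:j\ge0\}$. Apply (\ref{eq:disp}) with $u$ in place of $t$ and with $R=Mu^{1/\alpha}$. By maximality the right side is at most $CM^{-\alpha}S(u)\sum_jj^{2\alpha}2^{-j\omega}$. This is at most $S(u)/2$ for a large constant $M\ge1$. Thus $e(Mu^{1/\alpha})\ge uS(u)/2$. If $Mt^{1/\alpha}\le1/A$, then (\ref{eq:e}) gives
$$
tS(t)\ge tS(M^\alpha t)\ge c(t/u)^\omega uS(u).
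$$
So $t^{1-\omega}S(t)\ge c\max_js_j^{1-\omega}S(s_j)$, and (\ref{eq:Sa}) follows by monotonicity. Now (\ref{eq:disp}) becomes
\begin{equation}\label{eq:disp2}
\PP_x(\sigma_R\le t,\ \sigma_R<\tau_D)\le CtR^{-\alpha}S(t).
\end{equation}

4. {\it Proof of (\ref{eq:Sb}).} If $|x-y|\le t^{1/\alpha}$, use $k_D(t,x,y)\le Ct^{-d/\alpha}S(t/2)$ and (\ref{eq:Sa}). Otherwise let $R=|x-y|/4$ and $\tau=\tau_{U_R}$, and write
$$
k_D(t,x,y)=\EE_x[k_D(t-\tau,Y_\tau,y);\ \tau<t,\ \tau<\tau_D].
$$
By (\ref{eq:disp2}), the event $|Y_\tau-y|\ge R$ contributes at most $CtR^{-d-\alpha}S(t)$. By Lemma \ref{lem:exit}(ii) and (\ref{eq:Sa}), its complement contributes at most
$$
CR^{-d-\alpha}\int_0^tS(s)\int q(t-s,w-y)\,dw\,ds\le CtR^{-d-\alpha}S(t).
$$

5. {\it Proof of (\ref{eq:Sc}).} By (\ref{eq:disp2}), for $R=M't^{1/\alpha}$ with a large constant $M'\ge1$ we have $\PP_x(\tau_{U_R}>t)\ge S(t)/2$. Decrease $t_0$ so that $R\le1/A$, and take $B(w,2R)$ from (D2). By Lemma \ref{lem:exit}(ii),
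$$
\PP_x\big(\tau_{U_R}\le t/2,\ Y_{\tau_{U_R}}\in B(w,R)\big)\ge cS(t).
$$
By Lemma \ref{lem:exit}(iii), $k_D(t-s,z,y)\ge cq(t,x-y)$ for $s\le t/2$ and $z\in B(w,R)$. The strong Markov property completes the proof.
\end{proof}

\begin{prop}\label{pr:fact}
Let $S$ and $\hat S$ be the survival probabilities of $X$ and $\hat X$. There is $t_0>0$ such that
$$
p_D(t,x,y)\approx S(t,x)\hat S(t,y)q(t,x-y),\qquad t\le t_0,\quad x,y\in D.
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:dual}, $p_D(t,x,y)\approx\int_Dp_D(t/2,x,z)\hat k_D(t/2,y,z)dz$. The upper bound follows from (\ref{eq:Sa}), (\ref{eq:Sb}) and $q(t/2,\cdot)*q(t/2,\cdot)\approx q(t,\cdot)$. For the lower bound, restrict the integral to the ball $B(w,r)$ given by (D2) for $x$ and $r=t^{1/\alpha}$, and use (\ref{eq:Sc}) for both factors.
\end{proof}

\section{Dirichlet heat kernel and Green function}\label{sec:main}

It remains to compute the survival probabilities. We do this first for a frozen process in a half-space, and then transfer the result to $D$. In Sections \ref{sec:half} and \ref{sec:step}, $Y$ is an admissible process with sign $\pm$, and
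$$
Q\in\partial D,\qquad n=n(Q),\qquad Z=\pm Z^Q,\qquad\ell_s=n\cdot Z_s,\qquad\rho(s)=\PP(\ell_s<0).
$$
Thus $\rho=\rho_Q$ for $X$ and $\rho=1-\rho_Q$ for $\hat X$. All constants are independent of $Q$.

\subsection{The half-space model}\label{sec:half}

Let $\mathbf e$ be an independent exponential time with mean $1$. Put $I=-\inf_{s\le\mathbf e}\ell_s$ and $T_v=\inf\{s\ge0:v+\ell_s\le0\}$, and define
$$
W(v)=\PP(I<v)=\PP(T_v>\mathbf e),\qquad v\in\RR.
$$
The second equality holds by quasi-left-continuity. The function $W$ is non-decreasing and vanishes on $(-\infty,0]$. It is a bounded substitute for the renewal function used in the symmetric theory, for example in \cite{BGR2}.

\begin{lem}\label{lem:W}
For $0<v\le1$,
\begin{equation}\label{eq:W}
W(v)\approx\exp\Big(-\int_{v^\alpha}^1\rho(s)\frac{ds}s\Big).
\end{equation}
For $v\in\RR$ and $\eta,t>0$,
\begin{equation}\label{eq:W2}
W(v+\eta)\le W(v)+W(\eta),\qquad\big|\EE[W(v+\ell_t);T_v>t]-W(v)\big|\le t.
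\end{equation}
\end{lem}

\begin{proof}
We use the Spitzer--Rogozin identity \cite[Theorem VI.5]{Be}. It states that $I$ has the law of the sum of the points of a Poisson process on $(0,\infty)$ with intensity
$$
\Pi(dv)=\int_0^\infty e^{-s}\,\PP(-\ell_s\in dv)\frac{ds}s.
$$
By (\ref{eq:fr1}), the density of $\ell_s$ is at most $Cs(s^{1/\alpha}+|v|)^{-1-\alpha}$. Hence $\Pi(dv)\le C\,dv/v$.

Clearly $W(v)\le e^{-\Pi[v,\infty)}$. For a small fixed $\eps$, the sum of the points below $\eps v$ has mean at most $v/2$. Markov's inequality and independence give
$$
W(v)\ge\tfrac12e^{-\Pi[\eps v,\infty)}\ge ce^{-\Pi[v,\infty)}.
$$
Further, $\PP(\ell_s\le-v)\le Csv^{-\alpha}$ and $|\PP(\ell_s\le-v)-\rho(s)|\le Cvs^{-1/\alpha}$. We use the first bound for $s<v^\alpha$ and the second for $v^\alpha\le s\le1$. This gives $\Pi[v,\infty)=\int_{v^\alpha}^1\rho(s)ds/s+O(1)$ and proves (\ref{eq:W}).

For $v>0$, the strong Markov property at $T_v$ and the lack of memory of $\mathbf e$ give $\PP(v\le I<v+\eta)\le\PP(I<\eta)$. For $v\le0$ the first inequality in (\ref{eq:W2}) is obvious. The second follows from
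$$
W(v)=\PP(T_v>\mathbf e,\ \mathbf e\le t)+e^{-t}\EE[W(v+\ell_t);T_v>t].\qedhere
$$
\end{proof}

Put $\alpha_1=\alpha(1-\theta)$ and $\alpha_2=\alpha(1-\theta/2)$. From (\ref{eq:W}) and $W\le1$ we obtain, for $0<r\le1$ and $v>0$,
\begin{equation}\label{eq:Wscale}
W(v)\le CW(r)\big[(v/r)^{\alpha\theta}\vee(v/r)^{\alpha_1}\big],\qquad r^\alpha\le Cr^{\alpha\theta}W(r).
\end{equation}

\subsection{Perturbation formula on one time scale}\label{sec:step}

We move the origin to $Q$ and put $h(z)=W(n\cdot z)$. Let $P^D_t$ be the semigroup of $Y$ killed on leaving $D$. The next lemma says that $h$ is almost invariant near $Q$. Its error term does not vanish on $\partial D$, so it is not affected by the different decay rates at other boundary points.

\begin{lem}\label{lem:step}
There are $t_1,\eps>0$ such that for $t\le t_1$, $r=t^{1/\alpha}$ and $z\in D$,
$$
|P^D_th(z)-h(z)|\le Ct^\eps\,W(r)(1+|z|/r)^{\alpha_2}.
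$$
\end{lem}

\begin{proof}
1. {\it Parameters.} Let $M=r^{-\eps_1}$, where $\eps_1>0$ is so small that
\begin{equation}\label{eq:M}
M^{3\alpha+2+\gamma}r^\gamma\le1,\qquad M^{3+\beta}r^\beta\le1\qquad(r\le1).
\end{equation}
Choose $t_1<1$ such that $M>\Lambda$ for $t\le t_1$. Set
$$
R=Mr,\quad\eta=r/M,\quad N=\lceil M^{2\alpha+1}\rceil,\quad s=t/N,
$$
and let $B=B(0,R)$, $H_v=\{y:n\cdot y>v\}$. By (\ref{eq:M}), $\Lambda R^{1+\beta}<\eta$. So (D1) gives
\begin{equation}\label{eq:geom}
H_\eta\cap B\subset D\cap B\subset H_{-\eta}.
\end{equation}

2. {\it Tails.} Let $g(y)=W(r)(1+|y|/r)^{\alpha_1}$. Then $h\le Cg$ by (\ref{eq:Wscale}). Let $V$ stand for either $Y$ started at $z$ or $z+Z$; both satisfy (\ref{eq:Y1}). Since $\alpha_2<\alpha$, we have $\EE g(V_t)^{\alpha_2/\alpha_1}\le Cg(z)^{\alpha_2/\alpha_1}$. By H\"older's inequality, for every event $E$,
\begin{equation}\label{eq:holder}
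\EE[h(V_t);E]\le Cg(z)\PP(E)^{1-\alpha_1/\alpha_2}.
\end{equation}
In particular $|P^D_th(z)-h(z)|\le Cg(z)$. If $|z|\ge R/2$, this is at most $CM^{\alpha_1-\alpha_2}W(r)(1+|z|/r)^{\alpha_2}$, as required. From now on $|z|<R/2$.

3. {\it Passage to discrete time.} Let $E$ be the event that $V$ is alive at time $t$ and at least one of the following occurs:
\begin{itemize}
\item $V$ leaves $B$ during $[0,t]$;
\item for some $j<N$ and $u\in[js,(j+1)s]$, the point $V_u$ is at distance at least $\eta$ from both $V_{js}$ and $V_{(j+1)s}$.
\end{itemize}
In the second case, let $\sigma$ be the first time after $js$ at which $V$ is at distance at least $\eta$ from $V_{js}$. Then $\sigma\le u$, and one of the points $V_u$, $V_{(j+1)s}$ is at distance at least $\eta/2$ from $V_\sigma$. Lemma \ref{lem:exit}(i) and the strong Markov property give
\begin{equation}\label{eq:E}
\PP(E)\le CtR^{-\alpha}+CN(s\eta^{-\alpha})^2\le C(M^{-\alpha}+M^{-1}).
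\end{equation}
Let $F_v=\{V_{js}\in H_v\cap B\mbox{ for }0\le j\le N\}$. By (\ref{eq:geom}), outside $E$ we have
\begin{equation}\label{eq:incl}
\{\tau_{H_{2\eta}}>t\}\subset F_{2\eta}\subset\{\tau_D>t\}\subset F_{-\eta}\subset\{\tau_{H_{-2\eta}}>t\}.
\end{equation}

4. {\it Perturbation formula.} Fix $v$. Let $K$ and $K_0$ be the operators on bounded functions on $H_v\cap B$ with kernels $k(s,y,y')$ and $p^Q_s(\pm(y'-y))$. They are contractions in the supremum norm, and $\|K-K_0\|\le CR^\gamma$ by (\ref{eq:Y2}). We have
$$
K^N=K_0^N+\sum_{j=0}^{N-1}K^j(K-K_0)K_0^{N-1-j}.
$$
Since $\sup_Bh\le CM^\alpha W(r)$, this formula and (\ref{eq:M}) yield
\begin{equation}\label{eq:swap}
\big|\EE_z[h(Y_t);F_v]-\EE[h(z+Z_t);F_v]\big|\le CNR^\gamma M^\alpha W(r)\le CM^{-1}W(r).
\end{equation}

5. {\it Conclusion.} We use the two inner inclusions of (\ref{eq:incl}) for $Y$, then (\ref{eq:swap}), and then the two outer inclusions for $z+Z$. By (\ref{eq:holder}) and (\ref{eq:E}), the total error is at most $\mathcal E=Ct^\eps g(z)$. Thus
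$$
\EE[h(z+Z_t);\tau_{H_{2\eta}}>t]-\mathcal E\le P^D_th(z)\le\EE[h(z+Z_t);\tau_{H_{-2\eta}}>t]+\mathcal E.
$$
On the left use $h(y)\ge W(n\cdot y-2\eta)$, and on the right use $h(y)\le W(n\cdot y+2\eta)$. The second part of (\ref{eq:W2}) gives
$$
W(n\cdot z-2\eta)-t-\mathcal E\le P^D_th(z)\le W(n\cdot z+2\eta)+t+\mathcal E.
$$
By the first part, $|P^D_th(z)-h(z)|\le W(2\eta)+t+\mathcal E$. Finally, $W(2\eta)+t\le C(M^{-\alpha\theta}+t^\theta)W(r)$ by (\ref{eq:Wscale}).
\end{proof}

Integration against the killed density turns this error into a relative one.

\begin{prop}\label{pr:surv}
There is $t_2>0$ such that, for $t\le t_2$ and $x\in D$, the survival probabilities of $X$ and $\hat X$ satisfy
$$
S(t,x)\approx\Phi(t,x),\qquad\hat S(t,x)\approx\hat\Phi(t,x).
$$
\end{prop}

\begin{proof}
Let $Y$ be either process, and let $S$ denote its survival probability. If $t\le\delta(x)^\alpha$, then $S(t,x)\approx1$ by Lemma \ref{lem:exit}(iii). So let $\delta(x)^\alpha\le t\le t_2$ and $r=t^{1/\alpha}$. Take $Q=Q_x$ as the origin, so that $|x|\le r$, and put $m(t)=P^D_th(x)$.

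By (\ref{eq:Sb}) and $\alpha_2<\alpha$,
\begin{equation}\label{eq:mom}
\int_Dk_D(t,x,z)(1+|z|/r)^{\alpha_2}dz\le CS(t,x).
\end{equation}
Together with (\ref{eq:Wscale}), this gives $m(t)\le CW(r)S(t,x)$. If $t_2$ is small, then $B(4rn,3r)\subset D$ by (D1). On $B(4rn,r)$ we then have $\delta>r$ and $h\ge W(r)$, so (\ref{eq:Sc}) gives the reverse bound. Therefore
\begin{equation}\label{eq:m}
m(t)\approx W(t^{1/\alpha})S(t,x).
\end{equation}
The semigroup property gives
$$
m(2t)=m(t)+\int_Dk_D(t,x,z)\big(P^D_th(z)-h(z)\big)dz.
$$
By Lemma \ref{lem:step}, (\ref{eq:mom}) and (\ref{eq:m}),
\begin{equation}\label{eq:ratio}
\Big|\frac{m(2t)}{m(t)}-1\Big|\le Ct^\eps.
\end{equation}
Decrease $t_2$ so that $Ct_2^\eps\le1/2$. Choose $j\ge0$ such that $u=2^{-j}t$ lies in $[\delta(x)^\alpha,2\delta(x)^\alpha)$, and apply (\ref{eq:ratio}) at the times $u,2u,\dots,t/2$. Since $\sum_{i\ge1}(2^{-i}t)^\eps\le C$, we get $m(t)\approx m(u)$ with constants independent of $j$.

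By (\ref{eq:m}), (\ref{eq:W}) and Lemma \ref{lem:exit}(iii), $m(u)\approx W(\delta(x))$. Hence
$$
S(t,x)\approx W(\delta(x))/W(t^{1/\alpha}),
$$
and (\ref{eq:W}) completes the proof.
\end{proof}

\subsection{Sharp estimates}

We can now prove the main result.

\begin{thm}\label{th:main}
({\bf Dirichlet heat kernel estimates}) Let $T>0$. For $0<t\le T$ and $x,y\in D$,
\begin{align}
p_D(t,x,y)&\approx\Phi(t,x)\,\hat\Phi(t,y)\,q(t,x-y)\label{eq:main1}\\
&\approx p(t,x,y)\exp\Big(-\int_0^t\!\!\int_{D^c}\big[p(s,x,z)+p(s,z,y)\big]dz\,\frac{ds}s\Big).\label{eq:main2}
\end{align}
There is $\lambda_D>0$ such that for $t\ge T$ and $x,y\in D$,
\begin{equation}\label{eq:main3}
p_D(t,x,y)\approx e^{-\lambda_Dt}\phi(x)\hat\phi(y).
\end{equation}
The comparison constants depend only on $L$, $D$ and $T$.
\end{thm}

\begin{proof}
Propositions \ref{pr:fact} and \ref{pr:surv} give (\ref{eq:main1}) for $t\le3u$, with some fixed $u>0$. In particular $p_D(u,x,y)\approx\phi(x)\hat\phi(y)$. For $t\ge3u$, the Chapman--Kolmogorov equation now gives $p_D(t,x,y)\approx\phi(x)\hat\phi(y)J(t)$, where
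$$
J(t)=\int_D\int_D\hat\phi(z)p_D(t-2u,z,w)\phi(w)\,dz\,dw
$$
is positive and continuous. This extends (\ref{eq:main1}) to $t\le T$.

It also shows that $J(t+s)\approx J(t)J(s)$ for $s,t\ge3u$. Hence $2^{-j}\log J(2^jt)$ converges to an additive function of $t$, at bounded distance from $\log J(t)$. Being locally bounded, this function has the form $-\lambda_Dt$. Lemma \ref{lem:exit}(ii) implies $\EE_x\tau_D<\infty$, so $\lambda_D>0$. This proves (\ref{eq:main3}).

To prove (\ref{eq:main2}), put $Q=Q_x$ and $a(s)=\int_{D^c}p(s,x,z)dz$. For $s\le\delta(x)^\alpha\wedge1$ we have $a(s)\le Cs\delta(x)^{-\alpha}$. For $\delta(x)^\alpha\le s\le1$ we make three replacements in $a(s)$.
\begin{itemize}
\item Replacing $p$ by $p^Q$ costs $Cs^{\gamma/\alpha}$, by (\ref{eq:L1}).
\item Replacing $x$ by $Q$ costs $C\delta(x)s^{-1/\alpha}$, by (\ref{eq:fr1}).
\item Replacing $D$ by its tangent half-space at $Q$ costs at most the integral of $Cq(s,z)$ over $\{|n(Q)\cdot z|\le\Lambda|z|^{1+\beta}\}$, by (D1). In polar coordinates this is at most $C\int|z|^\beta q(s,z)dz\le Cs^{\beta/\alpha}$.
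\end{itemize}
The result of the replacements is $\rho_Q(s)$. All the errors have bounded integrals against $ds/s$, and the times in $[1,T]$ contribute $O(1)$. Thus $\int_0^ta(s)ds/s=-\log\Phi(t,x)+O(1)$. The same argument, with the second term of (\ref{eq:L1}), applies to $\int_{D^c}p(s,z,y)dz$ and $\hat\Phi(t,y)$.
\end{proof}

\begin{thm}\label{th:green}
({\bf Green function estimates}) For distinct $x,y\in D$,
$$
G_D(x,y)\approx|x-y|^{\alpha-d}\,\Phi(|x-y|^\alpha,x)\,\hat\Phi(|x-y|^\alpha,y).
$$
\end{thm}

\begin{proof}
Let $v=|x-y|^\alpha$, denote the right side by $\Gamma$, and use Theorem \ref{th:main} with $T=(\diam D)^\alpha$. The interval $[v/2,v]$ gives the lower bound. By (\ref{eq:Phiscale}),
\begin{equation}\label{eq:small}
\int_0^up_D(t,x,y)dt\le C\Gamma v^{-2}\int_0^ut\,(v/t)^{2-2\theta}dt\le C(u/v)^{2\theta}\Gamma,\qquad u\le v.
\end{equation}
The integral over $[v,T]$ is at most $C\Phi(v,x)\hat\Phi(v,y)\int_v^\infty t^{-d/\alpha}dt\le C\Gamma$. The integral over $[T,\infty)$ is at most $C\phi(x)\hat\phi(y)\le C\Gamma$.
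\end{proof}

\subsection{Even kernels and the critical drift}

In the two cases below, $\rho_Q$ is explicit.

\begin{cor}\label{cor:even}
In cases (a) and (b), suppose that $\kappa(Q,z)=\kappa(Q,-z)$ for $Q\in\partial D$. Then for $t\le T$ and $x,y\in D$,
$$
p_D(t,x,y)\approx\Big(1\wedge\frac{\delta(x)^{\alpha/2}}{\sqrt t}\Big)\Big(1\wedge\frac{\delta(y)^{\alpha/2}}{\sqrt t}\Big)q(t,x-y).
$$
\end{cor}

\begin{proof}
The processes $Z^Q$ are symmetric, so $\rho_Q\equiv1/2$.
\end{proof}

This covers all the operators of \cite{CZ1}. In particular it applies to $dX_t=\sigma(X_{t-})dZ_t$, where $Z$ is isotropic $\alpha$-stable and the matrix $\sigma$ is bounded, H\"older continuous and has a bounded inverse.

\begin{cor}\label{cor:crit}
Let $L=\Delta^{1/2}+b\cdot\nabla$, where $b$ is bounded and H\"older continuous. Put
$$
\varrho(x)=\frac12-\frac1\pi\arctan\big(b(Q_x)\cdot n(Q_x)\big).
$$
Then for $t\le T$ and $x,y\in D$,
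\begin{align*}
p_D(t,x,y)&\approx\Big(1\wedge\frac{\delta(x)}t\Big)^{\varrho(x)}\Big(1\wedge\frac{\delta(y)}t\Big)^{1-\varrho(y)}\frac t{(t+|x-y|)^{d+1}},\\
G_D(x,y)&\approx\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^{\varrho(x)}\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^{1-\varrho(y)}|x-y|^{1-d}.
\end{align*}
The function $G_D$ is comparable with the Green function of $\Delta^{1/2}$ for $D$ if and only if $b\cdot n=0$ on $\partial D$.
\end{cor}

\begin{proof}
The variable $n(Q)\cdot Z^Q_s/s$ is a standard Cauchy variable shifted by $b(Q)\cdot n(Q)$. Hence $\rho_{Q_x}\equiv\varrho(x)$, which gives the estimates. If $b\cdot n=0$ on $\partial D$, they coincide with those for $b=0$. If $b(Q)\cdot n(Q)\ne0$, fix $y$ and let $x\to Q$. Then $\varrho(x)$ has a limit different from $1/2$. The ratio of the two Green functions is comparable with $\delta(x)^{\varrho(x)-1/2}$, so it tends to $0$ or to $\infty$.
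\end{proof}

\begin{remark}
{\rm For constant $b$, the exponent $\varrho$ appears in \cite{FR,DRSV}. More generally, if $\kappa(Q,\cdot)$ is homogeneous of degree $0$, then $Z^Q$ is strictly stable and $\rho_Q$ does not depend on $s$. The two boundary exponents at $Q$ are then $\alpha\rho_Q$ and $\alpha(1-\rho_Q)$, as for the stable L\'evy processes in \cite{Ju,DRSV,CS}. Without homogeneity, $\rho_Q(s)$ may vary with $s$, and all scales contribute to (\ref{eq:Phi}).}
\end{remark}

\section{Martin boundary for $L$-harmonic functions}\label{sec:martin}

We now deduce from Theorem \ref{th:main} that the conclusions of \cite{GJL} hold for the operators (\ref{eq:L}). We begin with a Doeblin argument, which replaces the boundary Harnack principle for the adjoint operator.

\begin{lem}\label{lem:osc}
Let $y,y'\in D$ and $0<|y-y'|^\alpha\le t\le A^{-\alpha}$. There is $m>0$, depending on $t,y,y'$, such that
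$$
m\le\frac{p_D(s,x,y)}{p_D(s,x,y')}\le m\Big(1+C\big(|y-y'|^\alpha/t\big)^\eps\Big),\qquad s\ge t,\quad x\in D.
$$
\end{lem}

\begin{proof}
Denote the quotient by $f_s(x)$, and its infimum and supremum over $x$ by $m_s$ and $m^*_s$. For $s>u$, $f_s(x)$ is the average of $f_u$ with respect to the probability density
$$
z\mapsto p_D(s-u,x,z)p_D(u,z,y')/p_D(s,x,y').
$$
So $m_s$ is non-decreasing and $m^*_s$ is non-increasing.

Let $|y-y'|^\alpha\le u\le A^{-\alpha}$. By (\ref{eq:main1}), $0<m_u^*\le Cm_u$. Take the ball $B(w,r)$ given by (D2) for $y'$ and $r=u^{1/\alpha}$. For $s=2u$, (\ref{eq:main1}) shows that the density above is at least $cr^{-d}$ on this ball, for every $x$. Hence $m^*_{2u}-m_{2u}\le(1-c)(m^*_u-m_u)$. We iterate this, starting from $u=2^{-j}t\in[|y-y'|^\alpha,2|y-y'|^\alpha)$, and take $m=m_t$.
\end{proof}

Fix $x_0\in D$; constants may now depend on $x_0$. A finite Borel function $u\ge0$ is {\it singular $L$-harmonic} on $D$ if it vanishes on $D^c$ and $u(x)=\EE_xu(X_{\tau_U})$ whenever $U$ is open and $x\in U\subset\overline U\subset D$.

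\begin{thm}\label{th:kernel}
For $x\in D$ and $Q\in\partial D$, the Martin kernel
$$
M_D(x,Q)=\lim_{D\ni y\to Q}\frac{G_D(x,y)}{G_D(x_0,y)}
$$
exists. It is continuous in $Q$, singular $L$-harmonic in $x$, and
\begin{equation}\label{eq:martin}
M_D(x,Q)\approx\phi(x)|x-Q|^{-d}.
\end{equation}
\end{thm}

\begin{proof}
Let $y,y'\to Q$ and $t=|y-y'|^{\alpha/2}$. By (\ref{eq:small}), the times below $t$ contribute a vanishing proportion of each of the four Green functions in
$$
\frac{G_D(x,y)G_D(x_0,y')}{G_D(x,y')G_D(x_0,y)}.
$$
By Lemma \ref{lem:osc}, this quotient tends to $1$. So the limit exists at every $Q$, and it is therefore continuous in $Q$.

Put $v=|x-Q|^\alpha$. For $y$ close to $Q$, Theorem \ref{th:green} gives
$$
\frac{G_D(x,y)}{G_D(x_0,y)}\approx\frac{\Phi(v,x)}{|x-Q|^{d-\alpha}}\,\frac{\hat\Phi(v,y)}{\hat\Phi(1,y)}=\frac{\Phi(v,x)}{|x-Q|^d}\exp\Big(-\int_v^1\rho_{Q_y}(s)\frac{ds}s\Big).
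$$
By (\ref{eq:fr1}) and the H\"older continuity of $n$, we have $|\rho_{Q_y}-\rho_{Q_x}|\le C|Q_y-Q_x|^\beta\le Cv^{\beta/\alpha}$. Since $v^{\beta/\alpha}|\log v|$ is bounded, we may replace $Q_y$ by $Q_x$. This proves (\ref{eq:martin}).

Let $x\in U\subset\overline U\subset D$. For a.e.\ $y\in D\setminus\overline U$ we have $G_D(x,y)=\EE_xG_D(X_{\tau_U},y)$. Theorem \ref{th:green} and (\ref{eq:Phiscale}) give $G_D(z,y)/G_D(x_0,y)\le C|z-y|^{\alpha\theta-d}$. By Lemma \ref{lem:exit}(ii), the law of $X_{\tau_U}$ has a bounded density near $Q$. So these quotients are uniformly integrable as $y\to Q$, and harmonicity follows.
\end{proof}

With Theorem \ref{th:kernel} at hand, the last result follows by classical arguments; compare \cite{KuW,BD}.

\begin{thm}\label{th:repr}
({\bf Martin representation and Relative Fatou Theorem}) The formula
$$
u(x)=\int_{\partial D}M_D(x,Q)\,\mu(dQ),\qquad x\in D,
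$$
defines a bijection between finite non-negative measures on $\partial D$ and non-negative singular $L$-harmonic functions on $D$. Suppose that $u$ and $v\not\equiv0$ correspond to $\mu$ and $\nu$, and let $d\mu=f\,d\nu+d\mu_{sing}$ be the Lebesgue decomposition. Then for $\nu$-a.e.\ $Q$, $u(x)/v(x)\to f(Q)$ as $x\to Q$ non-tangentially.
\end{thm}

\begin{proof}
Martin integrals are singular $L$-harmonic by Theorem \ref{th:kernel} and Tonelli's theorem. Below, $P^D_t$ is the killed semigroup of $X$.

1. {\it Existence.} Let $u$ be singular $L$-harmonic and $x\in U\subset\overline U\subset D$. The Markov property gives $\EE_x[u(X_t);\tau_U>t]=\EE_x[u(X_{\tau_U});\tau_U>t]$. Hence $P^D_tu\le u$, and $P^D_tu\uparrow u$ as $t\downarrow0$. By (\ref{eq:main3}), $P^D_tu\le Ce^{-\lambda_Dt}u$ for $t\ge1$. So $g_t=(u-P^D_tu)/t\ge0$ satisfies
$$
G_Dg_t=\frac1t\int_0^tP^D_su\,ds\uparrow u\qquad(t\downarrow0).
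$$
It follows that $G_Ug_t(x)=G_Dg_t(x)-\EE_xG_Dg_t(X_{\tau_U})\to0$. By Lemma \ref{lem:exit}(iii), $G_D(x,\cdot)$ is bounded by a multiple of $G_U(x,\cdot)$ on compact subsets of $U$. Thus $\int_KG_D(x,y)g_t(y)dy\to0$ for every $x\in D$ and every compact $K\subset D$.

The measures $\mu_t(dy)=G_D(x_0,y)g_t(y)dy$ have mass at most $u(x_0)$. Any weak limit point $\mu$, as $t\downarrow0$, is carried by $\partial D$. The function $G_D(x,\cdot)/G_D(x_0,\cdot)$ extends continuously to $\overline D\setminus\{x,x_0\}$. Hence $u(x)=\lim G_Dg_t(x)=\int M_D(x,Q)\mu(dQ)$.

2. {\it Uniqueness.} Let $\mu$ represent $M_D(\cdot,Q)$, let $F\subset\partial D\setminus\{Q\}$ be compact, and put $w=\int_FM_D(\cdot,Q')\mu(dQ')$. By (\ref{eq:martin}), $w\le C_F\phi$ near $Q$. The same bound holds away from $Q$, because $w\le M_D(\cdot,Q)$. Since $\phi\le\delta^{\alpha\theta}$, the mean value property on $\{\delta>r\}$ gives $\mu(F)=w(x_0)\le C_Fr^{\alpha\theta}$ for all small $r$. So $\mu$ is the unit mass at $Q$.

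Consequently, the measures $\mu^Q_t$ built from $M_D(\cdot,Q)$ in step 1 converge to this unit mass. If now $u=\int M_D(\cdot,Q)\mu(dQ)$, then $\mu_t=\int\mu_t^Q\mu(dQ)\to\mu$. Thus $u$ determines $\mu$.

3. {\it Boundary limits.} Let $\sigma_Q=|f-f(Q)|\nu+\mu_{sing}$. We apply the Lebesgue--Besicovitch differentiation theorem, noting that $\nu$ is singular with respect to Lebesgue measure. For $\nu$-a.e.\ $Q$, as $r\to0$,
$$
\sigma_Q(B(Q,r))=o\big(\nu(B(Q,r))\big),\qquad r^{-d}\nu(B(Q,r))\to\infty.
$$
For $x$ in a fixed non-tangential region at $Q$, we have $|x-Q'|\approx\delta(x)+|Q-Q'|$ for all $Q'\in\partial D$. By (\ref{eq:martin}) and Tonelli's theorem,
$$
\Big|\frac{u(x)}{v(x)}-f(Q)\Big|\le C\,\frac{\int_0^\infty\sigma_Q(B(Q,r))(\delta(x)+r)^{-d-1}dr}{\int_0^\infty\nu(B(Q,r))(\delta(x)+r)^{-d-1}dr}.
$$
The denominator is at least $c\delta(x)^{-d}\nu(B(Q,\delta(x)))$, so it tends to infinity. For each $\eta>0$, the numerator is at most $\eta$ times the denominator, plus a constant independent of $x$. Hence the quotient tends to $0$.
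\end{proof}

\end{document}
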